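\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ones}{1^{\Z^2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{Freezing Cellular Automata and Bootstrap Percolation:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give short, self-contained proofs of the two main theorems of Salo, Theyssier and Törmä on binary freezing cellular automata in the plane with a Bernoulli initial configuration.
  The first says that almost sure filling of the plane is undecidable, whether it is required for some density or for every density.
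  We prove it by looking only at fixed points.
  The second says that an automaton can fill the plane at a low and at a high density, yet fail in between.
  We prove it with an explicit rule that reduces exactly to independent oriented percolation.
\end{abstract}

\section{Introduction}

Bootstrap percolation and the theory of cellular automata (CA) both ask what a local rule does to a random configuration, but their answers differ in kind: the former has classification theorems, and the latter has undecidability theorems.
Salo, Theyssier and Törmä~\cite{STT22} showed that a single hypothesis, monotonicity, separates the two situations.
We return to their results with two questions in mind:
\begin{itemize}
\item how much of the dynamics must one understand in order to prove undecidability?
\item how simple can a rule be if raising the initial density can prevent it from filling the plane?
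\end{itemize}

In bootstrap percolation, which originates in~\cite{ChLeRe79}, each cell of $\Z^2$ starts in state $1$ with probability $p$, and the $1$s then spread by a local rule.
The rule is \emph{freezing}, since a $1$ never reverts to $0$, and \emph{monotone}, since additional $1$s never hinder the spread.
For such a rule, the densities at which the plane is almost surely filled form an interval ending at $1$.
The classification in~\cite{BoSmUz15,BaBoPrSm16} allows one to decide whether this interval meets $(0,1)$, and whether it contains $(0,1)$.

All of this fails for freezing rules that are not monotone.
By~\cite[Theorem~4.2]{STT22} both decision problems are undecidable, and by~\cite[Theorem~5.4]{STT22} there is a rule with two phase transitions.
The proofs in~\cite{STT22} are the only ones known to us.
See~\cite{Th22} for background on freezing CA, and~\cite{MaSaTo25} for two phase transitions in the related setting of noisy CA.
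We reprove both theorems in full, without using any result of~\cite{STT22}.

For undecidability, we keep the idea from~\cite{STT22} that a halting computation should form a finite obstacle to the spread.
The original proof builds a multi-state CA with frames and propagation rules, follows its orbits by induction on shrinking rectangles, and repeats the induction for a simulation by two-dimensional binary blocks.
We use the fact that the limit of an orbit is a fixed point whose $0$s were all present at the start.
It then suffices that, when the machine does not halt, a $0$ in a fixed point forces an infinite arithmetic progression of $0$s.
Since the order in which the $0$s disappear is irrelevant, no dynamics has to be simulated, and letters can be written in unary.

For the phase transitions, we keep the idea from~\cite{STT22} of combining oriented percolation with a mechanism that creates many $1$s at low density.
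There the mechanism estimates the local density.
One must prove that it acts only once, control it by Hoeffding's inequality, and pass from two dependent block processes to independent ones by the domination theorem of~\cite{LiScSt97}.
A separate lemma supplies the third density.
Our mechanism fills a cell when a long segment starting at that cell contains only $0$s.
Freezing alone ensures that this happens at the first step or never.
We let the percolation jump by the length of the segment, so that its sites read disjoint segments and are independent.
All three densities are then read off one exact formula.

The same reasoning gives arbitrarily many phase transitions, which is a step toward a question of~\cite{STT22}.
This is shown in Section~\ref{sec:many}, on which the two main proofs do not depend.

\section{Definitions}

A \emph{configuration} over a finite alphabet $A$ is an element $x \in A^{\Z^2}$.
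Unless stated otherwise the alphabet is $\{0,1\}$, and configurations are compared cell by cell.
The all-$1$ configuration is written $\ones$, and we put $\vec e_1 = (1,0)$ and $\vec e_2 = (0,1)$.
A \emph{run} is a maximal horizontal interval of cells in state $0$.

A \emph{cellular automaton} of \emph{radius} $r$ is a map $f$ on configurations that computes $f(x)_{\vec v}$ from the contents of $\vec v + [-r,r]^2$ in $x$, by a local rule that is the same for all $\vec v$.
It is \emph{freezing} if $x \leq f(x)$ for every $x$.

Under the \emph{Bernoulli measure} $\mu_p$ the cells are independent and each is $1$ with probability $p$.
The measure is \emph{nontrivial} if $0<p<1$.
The \emph{$\mu$-limit set} of $f$~\cite{KuMa00} is the smallest closed set containing the supports of all weak limit points of the image measures $f^t(\mu)$, $t \in \N$.
In the terminology of~\cite{STT22}, $f$ \emph{trivializes} $\mu$ if this set is a single point.

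\section{Freezing, fixed points and measures}

Under a freezing CA $f$ each cell changes at most once, so the cellwise limit $f^\infty(x) = \lim_t f^t(x)$ exists.
The neighborhood of each cell is eventually constant, and hence
\begin{equation}
  \label{eq:limit}
  y = f^\infty(x) \quad\text{satisfies}\quad x \leq f(x) \leq y \quad\text{and}\quad f(y) = y.
\end{equation}
Trivialization has the expected meaning in terms of this limit (compare~\cite[Lemma~3.6]{STT22}).

\begin{lemma}
  \label{lem:limit}
  A freezing CA $f$ trivializes a nontrivial Bernoulli measure $\mu_p$ if and only if $f^\infty(x) = \ones$ for $\mu_p$-almost every $x$.
\end{lemma}

\begin{proof}
  By bounded convergence, $f^t(\mu_p)$ tends to the law $\nu$ of $f^\infty(x)$, so the $\mu_p$-limit set is the support of $\nu$.
  This support contains $\ones$, because $f^\infty(x)$ equals $1$ on a finite set $D$ with probability at least $p^{|D|}$.
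  It is therefore a single point exactly when $\nu$ is concentrated on $\ones$.
\end{proof}

By translation invariance, it is equivalent to require that $f^\infty(x)_{\vec 0} = 1$ almost surely.

\section{Undecidability of trivialization}

We begin with the first theorem of~\cite{STT22}.

\begin{theorem}
  \label{thm:undecidable}
  From a Turing machine $T$ one can compute a binary freezing CA $g_T$ that trivializes no nontrivial Bernoulli measure if $T$ halts, and every nontrivial Bernoulli measure otherwise.
  Hence no algorithm decides whether a binary freezing CA trivializes at least one such measure, and none decides whether it trivializes them all.
\end{theorem}

Let $T$ have state set $Q$ and tape alphabet $\Sigma$.
It starts in state $q_0$ on cell $0$ of a tape indexed by $\N$ and filled with the blank $B$, and its head moves by one cell at each step.
As usual, we may assume that the head never leaves the tape and that the halting state $q_h$ is entered only on cell $0$.

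The content of a tape cell is a \emph{letter} of $A = \Sigma \cup (Q \times \Sigma)$, where a pair marks the position of the head.
The letters in $\{q_h\} \times \Sigma$ are \emph{halting}.
Let $\#$ be a new symbol.
Write $\phi(a,b,c)$ for the next content of a tape cell that holds $b$ and whose neighbors hold $a$ and $c$, reading $\#$ as $B$.
If the triple contains several heads or a halting letter, put $\phi(a,b,c) = b$.

A \emph{table} is a finite rectangular array of letters whose bottom row is $(q_0,B)\,B \cdots B$, and in which each further row is obtained by applying $\phi$ to the row below, padded with $\#$ at both ends.
A table records the computation of $T$ until the head crosses its right side, after which it contains no head.
Thus $T$ halts if and only if some table has a halting letter in its top left corner.

The next conditions describe such tables locally.
Descriptions of this kind are classical in tiling theory~\cite{Ro71,Ka94}, and so are CA that erase locally incorrect cells~\cite{CuPaYu89}.
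The use of (C1) to produce rectangles is folklore.

\begin{definition}
  Let $c \in (A \cup \{\#\})^{\Z^2}$.
  A cell is \emph{empty} if it holds $\#$, and \emph{occupied} otherwise.
  A cell $\vec u$ is \emph{correct} if it is occupied and the following hold.
  \begin{itemize}
  \item[(C1)] No $2 \times 2$ square containing $\vec u$ has exactly three occupied cells.
  \item[(C2)] If the cell $\vec w = \vec u - \vec e_2$ is occupied, then $c_{\vec u} = \phi(c_{\vec w - \vec e_1}, c_{\vec w}, c_{\vec w + \vec e_1})$.
    Otherwise, $c_{\vec u} = B$ if $\vec u - \vec e_1$ is occupied, and $c_{\vec u} = (q_0,B)$ if it is empty.
  \item[(C3)] If $\vec u - \vec e_1$ and $\vec u + \vec e_2$ are both empty, then $c_{\vec u}$ is halting.
  \end{itemize}
  We call $c$ \emph{valid} if it has an occupied cell and all its occupied cells are correct.
\end{definition}

\begin{lemma}
  \label{lem:tables}
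  If $T$ halts, some valid configuration has finitely many occupied cells.
  Otherwise, every valid configuration contains a horizontal or vertical half-line of occupied cells.
\end{lemma}

\begin{proof}
  If $T$ halts, take a table with a halting top left corner and surround it by $\#$.

  For the second statement, let $c$ be valid and contain no such half-line.
  Take a maximal horizontal interval $I$ of occupied cells, which must be finite.
  By (C1), two adjacent cells of $I + \vec e_2$ are both occupied or both empty.
  So $I + \vec e_2$ is entirely empty or entirely occupied, and in the latter case (C1) at its two ends shows that it is again maximal.
  The same holds for $I - \vec e_2$.
  Continuing upward and downward, we stop after finitely many rows, as there is no vertical half-line.
  We obtain an occupied rectangle bordered by empty cells along all four sides.
  It holds a table by (C2), and its top left corner is halting by (C3).
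  Hence $T$ halts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
  Identify $A$ with $\{1, \ldots, n-1\}$.
  The \emph{view} of a binary configuration $x$ from a cell $\vec v$ is the configuration over $A \cup \{\#\}$ given by
  \[
    V_{\vec v}(x)_{(i,j)} =
    \begin{cases}
      a, & \text{if $\vec v + (ni,j)$ is the leftmost cell of a run of length $a \in A$,} \\
      \#, & \text{otherwise.}
    \end{cases}
  \]
  Note that the origin is correct in $V_{\vec v + (ni,j)}(x)$ exactly when $(i,j)$ is correct in $V_{\vec v}(x)$.
  The CA $g_T$ has a single instruction:
  \begin{quote}
    if $\vec v$ is the leftmost cell of a run and the origin is not correct in $V_{\vec v}(x)$, then $\vec v$ becomes $1$.
  \end{quote}
  It is freezing, has radius $2n$, and is computable from $T$.

  Suppose that $T$ halts, and let $c$ be valid with finitely many occupied cells.
  For each occupied $(i,j)$, place $c_{(i,j)}$ consecutive $0$s starting at $(ni,j)$ and going right, and put $1$s everywhere else.
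  These intervals are shorter than $n$, so they are the runs of the resulting configuration $y$, and $V_{\vec 0}(y) = c$.
  Hence $g_T(y) = y$.
  Let $Z$ be the finite nonempty set of $0$s of $y$, and let $D = Z + [-2n,2n]^2$.
  If $x$ agrees with $y$ on $D$, then so does $g_T(x)$: the cells of $Z$ see the same neighborhoods as in $y$, and the other cells of $D$ are already $1$.
  So with positive $\mu_p$-probability the cells of $Z$ remain $0$ forever, and by Lemma~\ref{lem:limit} no nontrivial $\mu_p$ is trivialized.

  Suppose that $T$ does not halt, and let $0<p<1$.
  There are countably many infinite arithmetic progressions in $\Z^2$, so $\mu_p$-almost every $x$ has a $1$ on each of them.
  By~\eqref{eq:limit}, so does the fixed point $y = g_T^\infty(x)$.
  If $y$ contains a $0$, then by moving left we reach the leftmost cell $\vec v$ of a run.
  Since the instruction applies nowhere in $y$, the origin and all occupied cells of $V_{\vec v}(y)$ are correct, so this view is valid.
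  By Lemma~\ref{lem:tables} it contains a half-line of occupied cells, which gives an infinite arithmetic progression of $0$s in $y$.
  This is impossible, so $y = \ones$, and $g_T$ trivializes $\mu_p$ by Lemma~\ref{lem:limit}.
\end{proof}

\section{Two phase transitions from independent percolation}
\label{sec:two}

We now turn to the second theorem of~\cite{STT22}.
From percolation theory we need only the fact that independent oriented percolation has a nontrivial critical probability.
For completeness we include the classical proof by path counting and contours; see~\cite{Du84}.

\begin{definition}
  Let the sites of $\Z^2$ be independently \emph{open} with probability $q$, and \emph{closed} otherwise.
  We write $\theta(q)$ for the probability that the origin begins an infinite path of open sites with steps in $\{\vec e_1, \vec e_2\}$.
\end{definition}

\begin{lemma}
  \label{lem:perc}
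  We have $\theta(q) = 0$ if $q < 1/2$, and $\theta(q) > 0$ if $1-q \leq 1/400$.
\end{lemma}

\begin{proof}
  There are $2^m$ paths of $m$ steps from the origin, so $\theta(q) \leq (2q)^m$ for all $m$.
  This proves the first statement.

  Let $C$ be the set of sites reached from the origin by open paths.
  If $C$ is infinite, K\H{o}nig's lemma gives an infinite path.
  Suppose that $C$ is finite and nonempty.
  Draw a counterclockwise unit square around each site of $C$, and cancel the edges shared by two squares.
  Every corner has as many incoming as outgoing edges, so the edge below the origin lies on a simple directed cycle, say of length $2m \geq 4$.
  Exactly $m$ of its edges point north or west.
  The site on the right of such an edge lies in $(C + \{\vec e_1, \vec e_2\}) \setminus C$, so it is closed, and no site arises more than twice.
  The cycle thus specifies at least $m/2$ closed sites.
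  There are at most $3^{2m}$ possible cycles of this length, so for $1-q \leq 1/400$,
  \[
    1 - \theta(q) \leq (1-q) + \sum_{m \geq 2} 9^m (1-q)^{m/2} \leq \frac{1}{400} + \frac{81}{220} < 1. \qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:two}
  Some freezing CA on $\{0,1\}^{\Z^2}$ trivializes $\mu_p$ for $p = 10^{-5}$ and for $p = 1/2$, but not for $p = 10^{-3}$.
\end{theorem}

In our rule, a $0$ needs two things in order to survive: a $1$ somewhere nearby, and a $0$ in one of two prescribed cells.
The first is scarce at low density and the second at high density.
In between, both are plentiful.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Let $N = 10^4$.
  Call a cell $\vec v$ \emph{open} in $x$ if $x_{\vec v} = 0$ and $x_{\vec v + k \vec e_1} = 1$ for some $0<k<N$.
  The \emph{successors} of $\vec v$ are $\vec v + N \vec e_1$ and $\vec v + \vec e_2$.
  A \emph{chain} is an infinite sequence of cells in which each cell is followed by one of its successors.
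  Define a freezing CA by
  \[
    f(x)_{\vec v} =
    \begin{cases}
      0, & \text{if $\vec v$ is open in $x$ and some successor of $\vec v$ is $0$ in $x$,} \\
      1, & \text{otherwise.}
    \end{cases}
  \]

  \begin{claim}
    \label{cl:chain}
    We have $f^\infty(x)_{\vec v} = 0$ if and only if $\vec v$ begins a chain of cells that are open in $x$.
  \end{claim}

  \begin{proof}
    The cells of an open chain are still $0$ in $f(x)$, and they are still open because $1$s persist.
    By induction they remain $0$ forever.

    Conversely, let $y = f^\infty(x)$ and $y_{\vec v} = 0$.
    By~\eqref{eq:limit} we have $f(x)_{\vec v} = 0$, so $\vec v$ is open in $x$.
    We also have $f(y)_{\vec v} = 0$, so some successor of $\vec v$ is $0$ in $y$.
    Repeating the argument from that successor produces the chain.
  \end{proof}

  Chains from the origin are oriented paths in the lattice $N\Z \times \Z$.
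  Whether $(Ni,j)$ is open depends only on the segment $[Ni, Ni+N-1] \times \{j\}$, and these segments are disjoint.
  Under $\mu_p$ the sites of this lattice are therefore open independently, and Claim~\ref{cl:chain} gives
  \begin{equation}
    \label{eq:exact}
    \mu_p\bigl(f^\infty(x)_{\vec 0} = 0\bigr) = \theta(q(p)), \qquad\text{where}\quad q(p) = (1-p) - (1-p)^N.
  \end{equation}
  For $p = 10^{-5}$ we have $q(p) \leq Np < 1/2$, and for $p = 1/2$ we have $q(p) < 1/2$.
  For $p = 10^{-3}$ we have $1 - q(p) \leq 10^{-3} + e^{-10} < 1/400$.
  Lemmas~\ref{lem:limit} and~\ref{lem:perc} finish the proof.
\end{proof}

Since $q$ is concave and $\theta$ is nondecreasing, \eqref{eq:exact} also shows that the densities at which $f$ fails to trivialize $\mu_p$ form an interval.
So $f$ has exactly two phase transitions.
The large value of $N$ comes only from the crude constant in Lemma~\ref{lem:perc}.
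Liggett~\cite{Li95} proved that $\theta(q) > 0$ for all $q > 3/4$, and with this bound one can take $N = 16$ and the densities $1/32$, $1/6$ and $1/2$.

\section{More phase transitions}
\label{sec:many}

The argument of Claim~\ref{cl:chain} also applies to whole runs.
Runs of different lengths can then carry separate percolation processes, each tuned to its own density.

\begin{theorem}
  \label{thm:many}
  Let $S \subset (0,1)$ be a finite set of rationals and let $\epsilon > 0$.
  Some binary freezing CA trivializes no $\mu_s$ with $s \in S$, but trivializes every nontrivial $\mu_p$ with $p$ at distance at least $\epsilon$ from $S$.
\end{theorem}

\begin{proof}
  The following data are chosen separately for each $s \in S$.
  Take integers $a \geq 1$ and $b \geq 2$ with $b/(a+b) = s$, and let $w = 1 0^a 1^{b-1}$, a word of length $\ell = a+b$.
  Its probability $\pi(p) = p^b (1-p)^a$ has a unique maximum on $[0,1]$, at $p = s$.
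  Replacing $(a,b)$ by a multiple raises $\pi$ to a power.
  We may thus assume that $\pi(p) \leq \pi(s)/30$ whenever $|p-s| \geq \epsilon$, and that different $s$ have different $a$.
  Put $K = \lceil 6/\pi(s) \rceil \leq 7/\pi(s)$.
  A cell $\vec v$ is \emph{$s$-open} if it is the first $0$ of a horizontal occurrence of $w$.
  Its \emph{$s$-successors} are the cells $\vec v + (k\ell, 1)$ with $|k| < 2K$.

  The CA keeps a run if, for some $s$, its leftmost cell is $s$-open and has an $s$-successor that begins a run of the same length.
  It fills every other run completely.
  This rule is local, because a cell either sees its whole run or sees that the run is too long to be kept.
  No new runs ever appear, and the length of a kept run determines $s$.
  Hence, as in Claim~\ref{cl:chain}, a run survives forever if and only if, for some $s$, its leftmost cell begins a chain of $s$-successors that are all $s$-open initially.

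  The cells of a chain lie in different rows.
  If $|p-s| \geq \epsilon$, the probability that a given cell begins such a chain is therefore at most $(4K\pi(p))^m \leq (28/30)^m$ for every $m$.
  So almost surely no run survives when $p$ is at distance at least $\epsilon$ from $S$.

  If $p = s$, call the site $(i,j)$ open when $(k\ell, j)$ is $s$-open for some $iK \leq k < (i+1)K$.
  These occurrences of $w$ use disjoint cells, so the sites are independent, and each is closed with probability $(1-\pi(s))^K \leq e^{-6} < 1/400$.
  By Lemma~\ref{lem:perc} and a linear change of coordinates, with positive probability there is an infinite open path with steps $(0,1)$ and $(1,1)$.
  Choosing an $s$-open cell for each of its sites gives a chain, so some run survives.
\end{proof}

\section{Future directions}

Salo, Theyssier and Törmä ask which sets can arise as the set of densities trivialized by a binary freezing CA~\cite[Question~6.3]{STT22}.
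By Theorem~\ref{thm:many}, there is no bound on the number of connected components of such a set.
However, our radius grows with the size of $S$.

\begin{question}
  Can this set have infinitely many components for a single binary freezing CA?
\end{question}

In the opposite direction, Section~\ref{sec:two} shows that radius $16$ suffices for two phase transitions.

\begin{question}
  Does a binary freezing CA of radius $1$ on $\Z^2$ with two phase transitions exist?
\end{question}

\end{document}
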